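\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Zh}{\widehat{\Z}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\orbit}{\mathcal{O}}
\newcommand{\cl}[1]{\overline{#1}}

\begin{document}
\title{Porous Invariants and Invertibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
We study when one can decide whether a multipath linear loop over the integers has a porous (semi-linear) inductive invariant avoiding a given point. If all updates have determinant $\pm1$, we show that the question is decidable for $\Z$-semi-linear invariants in every dimension. If the updates are also closed under inversion, it is decidable for all Presburger-definable invariants. Reachability is undecidable for both classes of loops. Neither hypothesis can be dropped. In particular, for nonsingular updates both questions are undecidable for one fixed loop of dimension two, the least possible.
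\end{abstract}

\section{Introduction}

A nondeterministic integer linear dynamical system (LDS) starts at a point $x\in\Z^d$ and, at each step, multiplies the current point by one of finitely many integer matrices. To certify that a target $y$ is never visited, one looks for a set that contains $x$, omits $y$, and is preserved by every matrix. Lefaucheux, Ouaknine, Purser and Worrell~\cite{LOPW21,LOPW24} proposed semi-linear sets for this purpose, under the name of \emph{porous invariants}. There are two main domains: the $\Z$-semi-linear sets, which are finite unions of translated lattices, and the $\N$-semi-linear sets, which are those definable in Presburger arithmetic.

\begin{problem}[Invariant synthesis]
Given an LDS and a point target, decide whether the chosen domain contains an inductive invariant omitting the target, and if so compute one.
\end{problem}

For $\N$-semi-linear sets, this problem is solved in~\cite{LOPW21} for deterministic systems and for affine updates of one variable. It is shown there to be undecidable for thirteen matrices of size $7$, or two of size $91$, and dimensions $2$ and $3$ are raised as an open question. For $\Z$-semi-linear sets, that paper shows that strongest invariants need not exist and treats full-dimensional lattice targets, but leaves decidability for point targets undetermined.

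We show that the answers depend on how invertible the updates are. Call a system \emph{nonsingular} if its matrices have nonzero determinant, \emph{unimodular} if they lie in $\GL_d(\Z)$, and \emph{reversible} if its set of matrices is closed under inversion. The following reversible system shows what an algorithm has to cope with.

\begin{example}\label{ex:shears}
Start at $(1,0)$, with updates $(a,b)\mapsto(a\pm3b,b)$ and $(a,b)\mapsto(a,b\pm3a)$. The strongest $\Z$-linear invariant is $(1+9\Z)\times3\Z$. It contains the target $(10,6)$, which is nonetheless excluded by the invariant `$a$ or $b$ is odd'.

The target $(10,9)$ is also unreachable, because after each block in an alternating product of nonzero powers of the two shears, one coordinate is more than twice the other in absolute value. However, three blocks with exponents $\alpha,\beta,\gamma$, starting with the second shear, would reach it if $\alpha\beta=1$ and $\alpha+10\gamma=3$. These equations have the solution $(3,\frac13,0)$ modulo powers of any prime $p\ne3$, and $(1,1,\frac15)$ modulo powers of $3$. Thus $(10,9)$ is reachable modulo every integer. By Lemma~\ref{lem:periodic} and Theorem~\ref{thm:reversible} below, no semi-linear invariant excludes it.
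\end{example}

Invariants can be enumerated, so the difficulty is to recognise that none exists. In the example, the reason consists of one argument for an exceptional prime and one uniform argument for all other primes. We prove that for unimodular systems there is always a checkable reason of this shape.

\subsubsection*{Main Contributions.}
Table~\ref{tab:results} gives the resulting classification.
\begin{itemize}
\item Synthesis of $\Z$-semi-linear invariants is decidable for unimodular systems, in any dimension and with any number of matrices (Theorem~\ref{thm:unimodular}). Equivalently, one can decide whether two integer vectors lie in the same orbit modulo every integer, under an arbitrary finitely generated subgroup of $\GL_d(\Z)$.
\item For reversible systems, $\N$-semi-linear invariants exclude the same points as $\Z$-semi-linear ones, so their synthesis is decidable too (Theorem~\ref{thm:reversible}). For unimodular systems their synthesis is undecidable (Theorem~\ref{thm:unimodundec}).
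\item Synthesis is undecidable in both domains for one fixed nonsingular system of dimension $2$, with only the target as input (Theorem~\ref{thm:dimtwo}). This lowers the dimension in the undecidability theorem of~\cite{LOPW21} to its optimal value and extends that theorem to $\Z$-semi-linear sets.
\end{itemize}

\begin{table}[t]
\centering
\begin{tabular}{|l|l|l|}
\hline
Systems & $\Z$-semi-linear & $\N$-semi-linear\\ \hline
Reversible & Decidable (Thm.~\ref{thm:unimodular}) & Decidable (Thm.~\ref{thm:reversible})\\ \hline
Unimodular & Decidable (Thm.~\ref{thm:unimodular}) & Undecidable, $d=9$ (Thm.~\ref{thm:unimodundec})\\ \hline
Nonsingular & Undecidable, $d=2$ (Thm.~\ref{thm:dimtwo}) & Undecidable, $d=2$ (Thm.~\ref{thm:dimtwo})\\ \hline
\end{tabular}
\smallskip
\caption{Invariant synthesis for nondeterministic LDS and point targets.}
\label{tab:results}
\end{table}

\subsection{Related Work}

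Undecidability of invariant synthesis is known for finite unions of polyhedra~\cite{FLOOPW} and, for guarded programs, for convex polyhedra~\cite{Mon19,Mon26}. Our Theorem~\ref{thm:unimodundec} follows the plan of the reduction in~\cite{LOPW21}. It uses the infinite Post correspondence problem, as in~\cite{FLOOPW}, together with a pair of counters moving on a parabola, an idea of Monniaux~\cite{Mon19}.

Quartz, Shevchenko, De Sterck and Liu~\cite{QSDL} recently proved that mortality and projective reachability are undecidable for $2\times2$ integer matrices. They store the control state as a shift and check it by a division, and Theorem~\ref{thm:dimtwo} uses the same device with a different encoding of the counters. Hardness of reachability does not by itself give hardness of synthesis. Indeed, reachability is undecidable for reversible systems, by Mihailova's theorem~\cite{Mih} applied to subgroups of $\SL_4(\Z)$ acting on $\Z^{4\times4}$.

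Theorem~\ref{thm:unimodular} rests on Nori's strong approximation theorem~\cite{Nori}, of which Salehi Golsefidy and Varj\'u give an effective form~\cite{SGV}. For the structure of congruence closures see also~\cite{LV}. Detinko, Flannery and Hulpke~\cite{DFH} compute these closures for classes of Zariski-dense subgroups of $\SL_n$ and $\mathrm{Sp}_n$. At the other extreme, orbits of solvable subgroups of $\GL_d(\Z)$ are known to be determined by congruences~\cite{Segal}. We handle arbitrary groups, in which the two behaviours are mixed.

\section{Preliminaries}

Let $(x,\{M_1,\dots,M_k\})$ be an LDS, and let $\orbit$ be its set of reachable points.

\begin{definition}
An \emph{invariant} is a set $I\subseteq\Z^d$ with $x\in I$ and $M_iI\subseteq I$ for all $i$. It is \emph{separating} for a target $y$ if $y\notin I$.
\end{definition}

\begin{definition}
For $\mathbb K\in\{\Z,\N\}$, a \emph{$\mathbb K$-semi-linear set} is a finite union of sets $b+p_1\mathbb K+\dots+p_n\mathbb K$ with $b,p_i\in\Z^d$. A set $I$ is \emph{$m$-periodic} if $I+m\Z^d=I$, and \emph{periodic} if this holds for some $m\ge1$.
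\end{definition}

Periodic sets are $\Z$-semi-linear, and $\Z$-semi-linear sets are $\N$-semi-linear. The latter are the Presburger-definable sets~\cite{GS}, so quantifier elimination gives the following \emph{normal form}. For each $\N$-semi-linear $I\subseteq\Z^n$ there are integers $b,m\geq1$ and finitely many pairwise non-proportional primitive integer linear forms $\ell_j$ such that, for each vector of signs $\sigma$, the set $I$ agrees with an $m$-periodic set $F_\sigma$ on the region
\[
R_\sigma=\{z\in\Z^n\mid \sigma_j\ell_j(z)>b\text{ for all }j\}.
\]
The integer points outside these regions lie on finitely many affine hyperplanes.

We write $\Z_p$ for the $p$-adic integers, $\pi_p$ for reduction modulo $p$, and $\Zh=\prod_p\Z_p$. A bar denotes closure in the compact space $\Zh^d$ or $\GL_d(\Zh)$. `Almost all' means all but finitely many. An integer vector is \emph{primitive} if its entries are coprime.

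\begin{lemma}\label{lem:periodic}
The following are equivalent: (i) there is a separating $\Z$-semi-linear invariant; (ii) there is a separating periodic invariant; (iii) $y\notin\cl\orbit$, that is, $y\notin\orbit+m\Z^d$ for some $m\ge1$.
\end{lemma}
\begin{proof}
The set $\orbit+m\Z^d$ is an invariant, so (iii) implies (ii), and (ii) clearly implies (i). Suppose that $\bigcup_i(b_i+L_i)$ is separating, where the $L_i$ are subgroups. Then $y-b_i$ is nonzero in the finitely generated abelian group $\Z^d/L_i$, so $y\notin b_i+L_i+m_i\Z^d$ for some $m_i$. The product of the $m_i$ gives (iii).\qed
\end{proof}

\section{$\Z$-semi-linear Invariants for Unimodular Systems}

\begin{theorem}\label{thm:unimodular}
Given a unimodular LDS and a point target, it is decidable whether a separating $\Z$-semi-linear invariant exists. If so, one can be computed.
\end{theorem}

Let $\Gamma\le\GL_d(\Z)$ be the group generated by the matrices. The monoid they generate has the same image as $\Gamma$ modulo each $m$, so $\cl\orbit=\cl\Gamma x$. By Lemma~\ref{lem:periodic}, we need finite certificates for the statement $y\in\cl\Gamma x$. We first reduce this statement to independent conditions at the individual primes. We then express those conditions in a decidable theory.

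\subsection{Perfect groups}

For an algebraic $\Q$-subgroup $P\le\GL_d$, we use the following notation.
\begin{itemize}
\item $P(\Z_p)=P(\Q_p)\cap\GL_d(\Z_p)$, and $P[p^k]$ is its subgroup of elements congruent to $1$ modulo $p^k$. We define $\Lambda[m]$ likewise for $\Lambda\le\GL_d(\Z)$.
\item $P_p=\pi_p(P(\Z_p))$. For $U\le\GL_d(\F_p)$, the subgroup generated by the unipotent elements of $U$ is $U^+$.
\item $E_p$ is the preimage of $P_p^+$ in $P(\Z_p)$.
\item $L=\Lie(P)\cap\Z^{d\times d}$. We view $L/pL$ as a subspace of $\F_p^{d\times d}$.
\end{itemize}
Call $u\in U$ \emph{scalable in $U$} if it is unipotent and conjugate in $U$ to $u^4$. For $p>d$, the logarithm of a unipotent matrix over $\F_p$ is given by the usual series, truncated before degree $d$.

The next lemma collects standard consequences of strong approximation. It is proved in Appendix~\ref{app:perfect}. None of its constants needs to be effective.

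\begin{lemma}\label{lem:perfect}
Let $P$ be connected and perfect, with $P(\Z)$ Zariski dense in $P$.
\begin{enumerate}
\item[(a)] Every Zariski-dense $\Lambda\le P(\Z)$ has a finitely generated Zariski-dense subgroup, has open closure in $P(\Z_p)$ for every $p$, and satisfies $\pi_p(\Lambda)\supseteq P_p^+$ for almost all $p$.
\item[(b)] There is $\varepsilon>0$ with $|P_p^+|\ge\varepsilon p^{\dim P}$ for all $p$. Some finite-index subgroup of $P(\Z)$ lies in $E_p$ for almost all $p$.
\item[(c)] For almost all $p$, the group $P_p^+$ is generated by its scalable elements, and the span of the logarithms of its unipotent elements contains $L/pL$.
\end{enumerate}
\end{lemma}

Let $G$ be the Zariski closure of $\Gamma$ and $G^\circ$ its identity component. The \emph{perfect core} of $\Gamma$ is the last term $P$ of the derived series of $G^\circ$. It is connected, perfect and normal in $G$. Moreover $\Gamma\cap P$ is Zariski dense in $P$, since it contains the corresponding term of the derived series of $\Gamma\cap G^\circ$. So Lemma~\ref{lem:perfect} applies to it.

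\subsection{Integer points in the closure of an orbit}

The group $\cl\Gamma$ is usually far from being a product over the primes, because of the solvable quotient $G^\circ/P$. When the target is an \emph{integer} point, however, the contribution of this quotient can be realised by an actual element of $\Gamma$.

\begin{proposition}\label{prop:structure}
Let $P$ be the perfect core of $\Gamma$. Let $K_p\le P(\Z_p)$ be open subgroups, with $K_p=E_p$ for almost all $p$. For every $y\in\cl\Gamma x\cap\Z^d$ there is $\gamma\in\Gamma$ such that $\gamma^{-1}y\in K_px$ for all $p$.
\end{proposition}
\begin{proof}
We are free to replace $y$ by a $\Gamma$-translate. Since $\cl\Gamma=\Gamma\cdot\cl{\Gamma\cap G^\circ}$, we may assume that $G$ is connected. Shrinking the finitely many exceptional $K_p$ to groups $P[p^k]$, we may also assume that $\Gamma$ normalises every $K_p$. Write $y=gx$ with $g\in\cl\Gamma$. Let $H$ be the stabiliser of $x$ in $G$, and put $\Delta=\Gamma\cap HP$.

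\smallskip\noindent\emph{Step 1: we may assume that $g\in\cl\Delta$.}
The variety $G/HP$ is a homogeneous space of the connected solvable group $G/P$, and is therefore affine~\cite[15.11]{Borel}. Hence some $\Q$-representation of $G/P$ contains a rational vector $v$ whose stabiliser in $G$ is $HP$~\cite[1.12]{Borel}. Adding a summand, we make this representation faithful on $G/P$. Choose a $\Gamma$-stable lattice containing $v$ and identify it with $\Z^n$. The action extends continuously to an action of $\cl\Gamma$ on $\Zh^n$.

The image $\Theta\le\GL_n(\Z)$ of any subgroup of $\Gamma$ is solvable, hence polycyclic by Mal'cev's theorem. By the theorem of Remeslennikov and Formanek, non-conjugate elements of a polycyclic group remain non-conjugate in some finite quotient (see~\cite{Segal} for both results). In $\Z^n\rtimes\Theta$ the conjugacy class of $v$ is $\Theta v$, so
\begin{equation}\label{eq:closed}
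\cl{\Theta v}\cap\Z^n=\Theta v .
\end{equation}

The morphism $Gx\to Gv$, $hx\mapsto hv$, is defined over $\Q$. It sends the rational point $y$ to a rational vector $w$. Evaluating it over each $\Q_p$ gives $w=gv$, so $w\in\Q^n\cap\Zh^n=\Z^n$. Given $m$, choose $\gamma\in\Gamma$ with $\gamma\equiv g \pmod m$. Then $\gamma^{-1}g\in\cl{\Gamma[m]}$, and \eqref{eq:closed} yields $\gamma^{-1}w\in\Gamma[m]v$. Thus there is $\gamma_m\in\Gamma$ with $\gamma_m\equiv g\pmod m$ and $\gamma_mv=w$. Each $\gamma_1^{-1}\gamma_m$ fixes $v$ and so lies in $\Delta$. Hence $\gamma_1^{-1}g\in\cl\Delta$, and we replace $y$ by $\gamma_1^{-1}y$.

\smallskip\noindent\emph{Step 2: the groups $\Delta_p=\{\delta\in\Delta\mid\delta x\in K_px\}$ have bounded index in $\Delta$.}
Note that $\Delta$ permutes the $K_p$-orbits, and that $\Delta_p$ is the stabiliser of $K_px$. The variety $X=Px$ and its Zariski closure $X'$ are stable under $HP$. The orbit map $P\to X$ is smooth, so $K_px$ is open in $X(\Q_p)$. The closure of $\Delta$ in $\GL_d(\Z_p)$ is compact and acts continuously on $X(\Q_p)$. Hence each $\Delta_p$ has finite index.

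For almost all $p$, we have $K_p=E_p$ and the map $P\to X'$ extends to a smooth morphism over $\Z_p$. By Hensel's lemma, every $\Z_p$-point of $X'$ congruent to $x$ modulo $p$ then lies in $P[p]x$. Therefore $\Delta_p$ is the stabiliser of the set $P_p^+\pi_p(x)\subseteq\F_p^d$. The distinct $\Delta$-translates of this set are disjoint subsets of $X'(\F_p)$, which has $O(p^{\dim X})$ points. The stabiliser of $\pi_p(x)$ in $P_p$ has $O(p^{\dim P-\dim X})$ elements. By Lemma~\ref{lem:perfect}(b), each translate thus has at least $\varepsilon'p^{\dim X}$ points, with $\varepsilon'>0$ independent of $p$. So the number of translates is bounded.

\smallskip\noindent\emph{Step 3: conclusion.}
The group $\Delta'=\bigcap_p(\Gamma\cap K_p)$ is normal in $\Delta$ and lies in every $\Delta_p$. By Lemma~\ref{lem:perfect}(b) and the openness of the $K_p$, it has finite index in $\Gamma\cap P$. Since $\Delta/(\Gamma\cap P)$ is polycyclic, $\Delta/\Delta'$ is finitely generated, and so has finitely many subgroups of each finite index. By Step~2, $\Delta_*=\bigcap_p\Delta_p$ has finite index in $\Delta$. Hence $g\in\gamma\cl{\Delta_*}$ for some $\gamma\in\Delta$. Each $K_px$ is closed and contains $\Delta_*x$, so it contains $\gamma^{-1}y$.\qed
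\end{proof}

\subsection{Elements supported at a single prime}

To use Proposition~\ref{prop:structure}, we must certify that $\cl\Gamma$ can act at one prime without disturbing the others. In this subsection $\Lambda\le\GL_d(\Z)$ is arbitrary and $P$ is its Zariski closure. Let
\[
B_p=\{g\in\cl\Lambda\mid g_q=1\text{ for all primes }q\ne p\},
\]
viewed as a closed subgroup of $P(\Z_p)$. Then $\prod_pB_p\subseteq\cl\Lambda$.

By Jordan's theorem, every finite subgroup of $\GL_d$ in characteristic zero has an abelian normal subgroup whose index is at most an explicit function of $d$. Let $J$ be the factorial of this bound. On every such group, the commutator
\[
\omega(g,h)=[g^J,h^J]
\]
is identically $1$. The same holds on subgroups of $\GL_d(\F_p)$ of order prime to $p$, as these lift to $\GL_d(\Z_p)$. Part (b) below is a form of a result of Nori~\cite{Nori}, and the other parts are in the spirit of Serre's independence criterion~\cite{Serre}.

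\begin{lemma}\label{lem:support}
Let $g,h\in\Lambda$.
\begin{enumerate}
\item[(a)] If $g,h\in\Lambda[p]$, then the matrix $\omega(g,h)\in P(\Z_p)$ lies in $B_p$.
\item[(b)] $\pi_p(\omega(g,h))\in\pi_p(\Lambda)^+$.
\item[(c)] If $p>4^{d!}$, every scalable element of $\pi_p(\Lambda)$ lies in $\pi_p(B_p)$.
\end{enumerate}
\end{lemma}
\begin{proof}
A pro-$p$ subgroup of $\cl\Lambda$ has finite image in $\GL_d(\Z_q)$ for $q\ne p$, because the kernel of $\pi_q$ is pro-$q$.

(a) The closed subgroup of $\GL_d(\Z_p)$ generated by $g,h$ is pro-$p$. It is thus the image of a Sylow pro-$p$ subgroup $Q$ of its preimage in $\cl\Lambda$. Lift $g,h$ to $\tilde g,\tilde h\in Q$. Then $\omega(\tilde g,\tilde h)$ equals $\omega(g,h)$ at $p$ and is trivial at every other prime.

(b) Let $U=\pi_p(\Lambda)$, and let $S\le U^+$ be a Sylow $p$-subgroup of $U$. The Frattini argument gives $U=U^+N_U(S)$. By Schur--Zassenhaus, $N_U(S)=S\rtimes C$ with $|C|$ prime to $p$. Thus $U/U^+$ is a quotient of $C$, on which $\omega$ is trivial.

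(c) Let $u\ne1$ be scalable, so that it has order $p$. Let $D$ be the preimage of $\langle u\rangle$ in $\cl\Lambda$, let $Q$ be a Sylow pro-$p$ subgroup of $D$, and lift $u$ to $\tilde u\in Q$. Choose $t\in\cl\Lambda$ whose reduction conjugates $u$ to $u^4$. Then $t$ normalises $D$. By the conjugacy of Sylow subgroups, we can multiply $t$ by an element of $D$ so that it normalises $Q$. This does not change its action on $u$.

For $q\ne p$, the image of $Q$ in $\GL_d(\Z_q)$ is a finite $p$-group. Its irreducible representations have $p$-power degree and $p>d$, so it is diagonalisable over an algebraic closure of $\Q_q$. The element $t$ permutes its at most $d$ common eigenspaces, so $t^{d!}$ centralises it. Hence $t^{d!}\tilde ut^{-d!}\tilde u^{-1}\in B_p$. This element reduces to $u^{4^{d!}-1}$, which generates $\langle u\rangle$.\qed
\end{proof}

We also need a standard lifting argument. Let $k\ge1$, with $k\ge2$ if $p=2$. For $g\in P[p^k]$ put $\partial_kg=\pi_p((g-1)/p^k)$.

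\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item[(a)] $\partial_k$ is a homomorphism from $P[p^k]$ onto $L/pL$. If it maps $B_p\cap P[p^k]$ onto $L/pL$, then $P[p^k]\subseteq B_p$.
\item[(b)] If $p>2d$ and $g\in P(\Z_p)$ has unipotent reduction $u$, then $g^p\in P[p]$ and $\partial_1(g^p)=\log u$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) The $p$-adic logarithm is a bijection from $P[p^k]$ to $p^k(L\otimes\Z_p)$, and $\log g\equiv g-1\pmod{p^{k+1}}$. This gives the image of $\partial_k$, which is clearly a homomorphism with kernel $P[p^{k+1}]$. Since $\partial_{k+1}(g^p)=\partial_kg$, the hypothesis passes from $k$ to $k+1$. So the closed group $B_p$ approximates each element of $P[p^k]$ arbitrarily well.

(b) Write $g=1+n$. Then $n^d\equiv0\pmod p$, so $n^p\equiv0\pmod{p^2}$. Expand $(1+n)^p$, using $\binom pj\equiv(-1)^{j-1}p/j\pmod{p^2}$ for $0<j<p$.\qed
\end{proof}

\subsection{Certificates}

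We use two algorithms from the literature. First, the Zariski closure of a finitely generated subgroup of $\GL_d(\Z)$ is computable~\cite{DJK}, and hence so is its lattice $L$. Second, by Ax~\cite{Ax}, it is decidable whether a first-order sentence in the language of rings holds in $\Z_p$ for every prime $p$. Such a sentence can speak about $\F_p$, the quotient of $\Z_p$ by its non-units. It can be restricted to the primes $p>N$ by the premise `$N!$ is a unit', or to a single prime $q$ by the premise `$q$ is not a unit'.

For a tuple $\mathbf u=(u_1,\dots,u_r)$ of unipotent elements of $\GL_d(\F_p)$, let $[\mathbf u]$ be the product set $\langle u_1\rangle\cdots\langle u_r\rangle$. When $p>d$ we have $u^t=\sum_{j<d}\binom tj(u-1)^j$, so membership in $[\mathbf u]$ is first-order, uniformly in $p$.

\begin{lemma}\label{lem:bounded}
Given $d$, one can compute $r$ such that, for every prime $p>d$ and every nonempty set $A$ of unipotent elements of $\GL_d(\F_p)$, we have $\langle A\rangle=[\mathbf u]$ for some $\mathbf u\in A^r$.
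\end{lemma}
\begin{proof}
The existence of $r$ is known~\cite{Nori,HP}; Appendix~\ref{app:bounded} recalls a proof. By induction on $|A|$, a number $r$ works for all $A$ as soon as it works for those with $|A|\le r+1$. For such $A$ the requirement is first-order: some $[\mathbf u]$ with $\mathbf u\in A^r$ is a group containing $A$. We can therefore test $r=1,2,\dots$ with Ax's algorithm.\qed
\end{proof}

Fix this value of $r$. In the next definition, group elements are supplied as words that witness the stated memberships.

\begin{definition}
A \emph{certificate} consists of an element $\gamma\in\Gamma$, a finitely generated subgroup $\Lambda\le\Gamma$ with Zariski closure $P$, a finite set $W$ of elements $\omega(g,h)$ with $g,h\in\Lambda$, an integer $N\ge4^{d!}$, and the data in (C1), subject to the following conditions.
\begin{description}
\item[(C1)] For each prime $p\le N$ we are given $k\ge2$ and finitely many elements of
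\[
P[p^k]\cap\langle\omega(g,h)\mid g,h\in\Lambda[p]\rangle
\]
whose images under $\partial_k$ span $L/pL$. Moreover $\gamma^{-1}y\in P[p^k]x$.
\item[(C2)] For each prime $p>N$ and each $r$-tuple $\mathbf u$ of unipotent elements of $\GL_d(\F_p)$ such that $[\mathbf u]$ is a group containing $\pi_p(W)$, there is an $r$-tuple $\mathbf v$ of scalable elements of $[\mathbf u]$ such that:
\begin{enumerate}
\item[(i)] the span of the logarithms of the unipotent elements of $[\mathbf v]$ contains $L/pL$;
\item[(ii)] $\gamma^{-1}y=gx$ for some $g\in P(\Z_p)$ with $\pi_p(g)\in[\mathbf v]$.
\end{enumerate}
\end{description}
\end{definition}

Condition (C2) and the last clause of (C1) are first-order; for (i), at most $d^2$ logarithms are needed. Everything else is a finite computation. So validity of a certificate is decidable.

\begin{proof}[of Theorem~\ref{thm:unimodular}]
We show that $y\in\cl\Gamma x$ if and only if a certificate exists. The algorithm then searches in parallel for a certificate and for an $m$ with $y\notin\orbit+m\Z^d$. In the latter case it returns $\orbit+m\Z^d$.

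\smallskip\noindent\emph{Soundness.} Take a certificate. Since $\prod_pB_p\subseteq\cl\Lambda\subseteq\cl\Gamma$, it suffices to prove that $\gamma^{-1}y\in B_px$ for all $p$. For $p\le N$ this follows from (C1) and Lemmas~\ref{lem:support}(a) and~\ref{lem:lift}(a).

For $p>N$, choose $\mathbf u$ with $[\mathbf u]=\pi_p(\Lambda)^+$. This group contains $\pi_p(W)$ by Lemma~\ref{lem:support}(b), so (C2) provides a tuple $\mathbf v$. By Lemma~\ref{lem:support}(c), $[\mathbf v]\subseteq\pi_p(B_p)$. By (i) and both parts of Lemma~\ref{lem:lift}, $P[p]\subseteq B_p$. Hence the element $g$ in (ii) lies in $B_p$.

\smallskip\noindent\emph{Completeness.} Let $y\in\cl\Gamma x$, let $P$ be the perfect core of $\Gamma$, and let $\Lambda\le\Gamma\cap P$ be finitely generated and Zariski dense in $P$. For $m\ge1$ put $W_m=\langle\omega(g,h)\mid g,h\in\Lambda[m]\rangle$. As $P$ is connected, $\Lambda[m]$ is Zariski dense and the $J$th power map of $P$ is dominant. The Zariski closure of $W_m$ therefore contains every commutator of $P$, and so equals $P$.

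By Lemma~\ref{lem:perfect}(a), we can choose $W$ so that $\langle W\rangle$ is Zariski dense in $P$. Choose $N\ge4^{d!}$ so that, for $p>N$, we have $\pi_p(\langle W\rangle)\supseteq P_p^+$ and the conclusions of Lemma~\ref{lem:perfect}(c). For these primes put $K_p=E_p$. For $p\le N$, the closure of $W_p$ in $P(\Z_p)$ contains some $P[p^k]$ with $k\ge2$. This supplies the elements required in (C1), and we put $K_p=P[p^k]$.

Now take $\gamma$ from Proposition~\ref{prop:structure}. Then (C1) holds. In (C2), the group $[\mathbf u]$ contains $P_p^+$. By Lemmas~\ref{lem:perfect}(c) and~\ref{lem:bounded}, there is a tuple $\mathbf v$ of scalable elements of $P_p^+$ with $[\mathbf v]=P_p^+$. It satisfies (i), and (ii) says exactly that $\gamma^{-1}y\in E_px$.\qed
\end{proof}

\begin{remark}
Let $\Gamma$ act on $\Z^{d\times d}$ and take $x$ to be the identity matrix. It follows that membership of an integer matrix in the congruence closure of a finitely generated subgroup of $\GL_d(\Z)$ is decidable.
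\end{remark}

\section{$\N$-semi-linear Invariants}

Inequalities add nothing to the power of invariants when every update can be undone. For unimodular systems in general, they add enough to make synthesis undecidable.

\subsection{Decidability for reversible LDS}

\begin{theorem}\label{thm:reversible}
If a reversible LDS has a separating $\N$-semi-linear invariant for a point target, then it has a periodic one. Hence synthesis of $\N$-semi-linear invariants is decidable for reversible LDS.
\end{theorem}
\begin{proof}
Let $I$ be an $\N$-semi-linear invariant. By reversibility, $\gamma I=I$ for all $\gamma\in\Gamma$. By Lemma~\ref{lem:periodic} and Theorem~\ref{thm:unimodular}, it suffices to show that every $y\in\cl\Gamma x\cap\Z^d$ lies in $I$. Passing to a finite-index subgroup and translating $y$, we may assume that the Zariski closure of $\Gamma$ is connected.

Since $y\in\cl\Gamma x$ and $x\in\cl\Gamma y$, the orbits $\Gamma x$ and $\Gamma y$ have the same affine hull. Identify its integer points with $\Z^n$ and restrict $I$ to them. Each $\gamma\in\Gamma$ now acts affinely, with linear part $\gamma'\in\GL_n(\Z)$. Both orbits have irreducible Zariski closure. So neither is covered by finitely many affine hyperplanes, and the same holds for the orbits of $x$ and $y$ under finite-index subgroups.

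Put $I$ in normal form. For $v\in\R^n$ outside all the hyperplanes $\ker\ell_j$, let $f(v)=F_\sigma$, where $\sigma$ lists the signs of the $\ell_j(v)$. If $f$ is defined at both $v$ and $\gamma'v$, then
\begin{equation}\label{eq:equivariant}
\gamma f(v)=f(\gamma'v).
\end{equation}
Indeed, $f(v)$ and $\gamma^{-1}f(\gamma'v)$ are $m$-periodic, and both agree with $I=\gamma^{-1}I$ on a box of side $m$ placed far enough along the ray through $v$.

If $v$ lies on $\ker\ell_j$ and on no other of the hyperplanes, let $f^\pm(v)$ be the value of $f$ near $v$ on the side $\pm\ell_j>0$. Call $\ker\ell_j$ a \emph{wall} if $f^+(v)\ne f^-(v)$ for some such $v$. These $v$ then form a nonempty open cone in $\ker\ell_j$. By \eqref{eq:equivariant}, the maps $\gamma'$ permute the walls.

Suppose that $\ker\ell$ is a wall. A finite-index subgroup of $\Gamma$ satisfies $\ell\circ\gamma'=\ell$. It does not keep $x$ in a hyperplane, so it contains some $\gamma$ with $\ell(\gamma z)=\ell(z)+c$ for all $z$, where $c\ne0$. Take a finite set $Q\subseteq\{\ell<-b\}$ meeting every residue class modulo $m$. Replacing $\gamma$ by a suitable positive or negative power, we get $\gamma Q\subseteq\{\ell>b\}$. Choose an integer vector $v\in\ker\ell$ with $f^+(v)\ne f^-(v)$ such that $\gamma'v$ also lies on no other hyperplane. For large integers $t$, the set $I$ agrees with $f^-(v)$ on $Q+tv$. It also agrees with $f^+(\gamma'v)=\gamma f^+(v)$ on $\gamma(Q+tv)=\gamma Q+t\gamma'v$. Since $\gamma I=I$, it follows that $f^-(v)=f^+(v)$, a contradiction.

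So there are no walls, and $f$ is constant, with value $F$ say. By \eqref{eq:equivariant}, $F$ is $\Gamma$-stable. The symmetric difference of $I$ and $F$ is then $\Gamma$-stable and covered by finitely many hyperplanes, so it contains neither $x$ nor $y$. Thus $x\in F$. Since $F$ is periodic and $\Gamma$-stable, we get $y\in F$, and hence $y\in I$.\qed
\end{proof}

\subsection{Undecidability for unimodular LDS}

\begin{theorem}\label{thm:unimodundec}
Synthesis of $\N$-semi-linear invariants is undecidable for systems of fifteen matrices in $\SL_9(\Z)$.
\end{theorem}
\begin{proof}
Given eight pairs $(u_i,v_i)$ of nonempty binary words, it is undecidable whether $u_{i_1}u_{i_2}\cdots=v_{i_1}v_{i_2}\cdots$ for some infinite sequence of indices~\cite{DL}. Identify the two letters with the matrices $A,B$ below, and words with their products:
\[
A=\begin{pmatrix}3&2\\1&1\end{pmatrix},\quad
B=\begin{pmatrix}1&1\\2&3\end{pmatrix},\quad
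\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\quad
A^\top\Omega B=\begin{pmatrix}5&8\\3&5\end{pmatrix}.
\]
Let $T$ be the set of $2\times2$ integer matrices whose entries are all positive or all negative. It is stable under $Y\mapsto u^\top Yv$ for all words $u,v$. Every word $w$ satisfies $w^\top\Omega w=\Omega$. Hence $u^\top\Omega v\in T$ whenever neither of $u,v$ is a prefix of the other.

We use eight variables $(Y,k,n,c,e)$, with $Y\in\Z^{2\times2}$. The initial point is $(\Omega,0,0,0,0)$ and the target is $(\Omega,0,1,1,0)$. The updates are:
\begin{itemize}
\item eight \emph{tile} updates $(Y,k,n,e)\gets(u_i^\top Yv_i,\,k+1,\,n+k,\,e+c)$;
\item one \emph{switch} update $c\gets c+1$;
\item six \emph{closing} updates, each performing $e\gets e+1-c$ together with one of
\[
Y\gets A^\top Y,\ B^\top Y,\ YA,\ YB;\qquad (k,n)\gets(k-1,n-k+1);\qquad n\gets n-1.
\]
\end{itemize}
With a ninth coordinate equal to $1$, these become matrices in $\SL_9(\Z)$. Invariants transfer between the two forms by appending this coordinate or by restricting it to $1$.

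Suppose that the instance has no solution. By K\"onig's lemma there is $K$ such that any sequence of more than $K$ tiles, applied to the initial point, puts $Y$ in $T$. Consider the union of the following four sets:
\begin{enumerate}
\item $Y\in T$;
\item $c\ge2$, or $c\in\{0,1\}$ and $e\ge1$;
\item the finitely many points reached by at most $K$ tiles;
\item $c=1$, $e=0$, and either $k<0$, or $0\le k\le K$ and $n\le\binom k2$.
\end{enumerate}
The first two are stable under all updates. From the third, tiles lead to the first or third, the switch leads to the fourth, and closing updates lead to the second. The fourth is stable under closing updates, and the other updates send it into the second. The union is therefore an $\N$-semi-linear invariant, and it omits the target.

Now suppose that there is a solution, and that $I$ is a separating invariant. Apply the first $k$ tiles of the solution, switch, and use closing updates to extend the shorter word to the longer one. This reaches $(\Omega,k,\binom k2,1,0)$, and then $(\Omega,k,n,1,0)$ for every $n\le\binom k2$. If instead $n>\binom k2$, the target is reachable from $(\Omega,k,n,1,0)$. So for $k\ge0$ we have $(\Omega,k,n,1,0)\in I$ exactly when $n\le\binom k2$. Presburger-definable functions grow at most linearly, so $I$ is not $\N$-semi-linear.\qed
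\end{proof}

\section{Undecidability in Dimension Two}

\begin{theorem}\label{thm:dimtwo}
There are a nonsingular LDS of dimension $2$, an undecidable set $\mathcal H\subseteq\N$, and a computable sequence of targets $y^{(n)}$ such that:
\begin{itemize}
\item if $n\in\mathcal H$, then $y^{(n)}$ has a separating periodic invariant;
\item if $n\notin\mathcal H$, then $y^{(n)}$ has no separating $\N$-semi-linear invariant.
\end{itemize}
In particular, synthesis of $\Z$-semi-linear invariants and synthesis of $\N$-semi-linear invariants are both undecidable for this system.
\end{theorem}

We run a counter machine backwards from the target, using integrality of preimages as a guard. If the machine halts, this gives a congruence obstruction. Otherwise, auxiliary matrices make the orbit so large that no semi-linear set containing it can avoid the run.

\subsubsection{The machine.}
We use deterministic two-counter machines of the following form. Each non-halting state $q$ has increments $i_q,j_q\in\{-1,0,1\}$. The configuration $(q,a,b)$ is followed by $(\mathrm{next}(q,Z),a+i_q,b+j_q)$, where $Z$ records which of $a,b$ are nonzero. Fix such a machine for which the set $\mathcal H$ of those $n$ for which it halts from $(q_0,2^n,0)$ is undecidable. We also require that on these runs the counters stay nonnegative, and are unbounded if the run is infinite. To obtain it, add a step counter to a universal counter machine and apply Minsky's prime-power encoding~\cite{Minsky}.

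The \emph{modes} are the states $q$ and the pairs $(q,Z)$. Number them $1,\dots,\mu$, choose a prime $s>3\mu+2$, and put $t=s+1$. We name the counters $s$ and $t$, so that $Z\subseteq\{s,t\}$.

A \emph{position} $(\nu;A,B)$ consists of a mode and two integers. A \emph{move} from mode $\nu$ to mode $\tau$ has a divisor $e$ and a matrix $U\in\GL_2(\Z)$. It applies to $(\nu;A,B)$ when $e$ divides $B$, and yields $(\tau;U(A,B/e))$. Each non-halting state $q$ contributes the following moves.
\begin{center}
\begin{tabular}{|l|l|l|l|l|}
\hline
Move & From & To & $e$ & $U(A,B)$\\ \hline
Copy & $q$ & $(q,\emptyset)$ & $st$ & $(A+s^{i_q+1}t^{j_q+1}B,\ B)$\\
Erase & $(q,Z)$ & $(q,Z\cup\{e\})$ & $s$ or $t$ & $(A,B)$\\
Finish & $(q,Z)$ & $\mathrm{next}(q,Z)$ & $st$ & $(B,\ A-B)$\\ \hline
\end{tabular}
\end{center}
The \emph{code} of $(q,a,b)$ is the position $(q;1,s^{a+2}t^{b+2})$. Call a position \emph{legal} if it is obtained by moves from the code of some $(q_0,2^n,0)$.

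\begin{lemma}\label{lem:moves}
There is an infinite sequence of moves from the code of $(q_0,2^n,0)$ if and only if $n\notin\mathcal H$, and such a sequence visits the codes of all configurations of the run. Modulo each of $s$ and $t$, the pair $(A,B)$ of a legal position is congruent to $(1,\epsilon)$ or $(\epsilon,1-\epsilon)$ for some $\epsilon\in\{0,\pm1\}$.
\end{lemma}
\begin{proof}
From the code of a non-halting $(q,a,b)$, only Copy applies. It gives
\[
A=1+s^{a+i_q+2}t^{b+j_q+2},\qquad B=s^{a+1}t^{b+1}.
\]
Only finitely many erasures can follow. After $\alpha$ erasures of $s$ and $\beta$ of $t$, Finish applies exactly when $\alpha\le a$ and $\beta\le b$. It gives $(B',A-B')$ with $B'=s^{a-\alpha}t^{b-\beta}$. If $B'=1$, then $Z$ is the set of nonzero counters and we obtain the code of the next configuration. Otherwise $A-B'$ is congruent to $1$ modulo $s$ or modulo $t$, and no move applies. The claim on residues follows from $A\equiv1\pmod{st}$, $t\equiv1\pmod s$ and $s\equiv-1\pmod t$.\qed
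\end{proof}

\subsubsection{The system.}
Represent $(\nu;A,B)$ by the vector $T_\nu(A,B)=(A,B+3\nu A)$. The LDS has initial point $x=(1,0)$ and two kinds of matrices:
\begin{itemize}
\item for each move, the matrix $T_\nu\diag(1,e)\,U^{-1}T_\tau^{-1}$;
\item the \emph{auxiliary} matrices $DV^{-1}$, where $D=\diag(1,s)$ and $V\in\GL_2(\Z)$ has entries of absolute value at most $s$.
\end{itemize}
Every auxiliary matrix has image $C=\Z\times s\Z$, and $x\in C$. The target $y^{(n)}$ is the vector representing the code of $(q_0,2^n,0)$.

\begin{lemma}\label{lem:guard}
Let $z$ represent a legal position. Then $z\notin C$. For a matrix $M$ of the system, $M^{-1}z$ is integral if and only if $M$ comes from a move applicable to this position, and in that case $M^{-1}z$ represents the result of the move.
\end{lemma}
\begin{proof}
Let $z=T_{\nu'}(A,B)$ and $0\le\nu\le\mu$. The second entry of $T_\nu^{-1}z$ is $B+3(\nu'-\nu)A$. Suppose that $\nu\ne\nu'$. By Lemma~\ref{lem:moves}, this entry is congruent, modulo each of $s$ and $t$, to a nonzero integer of absolute value at most $3\mu+2<s$. It is thus divisible by neither. This excludes the moves from other modes. Taking $\nu=0$ shows that $z\notin C$, which excludes the auxiliary matrices. For $\nu=\nu'$ the claim is the definition of a move.\qed
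\end{proof}

\begin{lemma}\label{lem:generate}
Every primitive vector in $C$ is reachable.
\end{lemma}
\begin{proof}
We show that $Du$ is reachable for every primitive $u$, by induction on the maximum norm $\|u\|$. If $\|u\|=1$, then $u=V^{-1}x$ for some $V\in\GL_2(\Z)$ with entries in $\{0,\pm1\}$.

Otherwise the entries of $u$ are nonzero and differ in absolute value. Adding the smaller to the larger, or subtracting it, gives a primitive vector $(a,b)$ of smaller norm. After a swap we may assume that $s\nmid a$. Choose $|k|\le s/2$ with $s\mid b+ka$, and put $u'=(a,(b+ka)/s)$. Then $u'$ is primitive and $\|u'\|\le\|(a,b)\|<\|u\|$. Moreover $Du'=Vu$ for some $V\in\GL_2(\Z)$ with entries bounded by $1+s/2\le s$. Hence $Du=DV^{-1}(Du')$ is reachable.\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:dimtwo}]
Write $y=y^{(n)}$, and suppose first that $n\in\mathcal H$. By compactness, $\cl\orbit=\{x\}\cup\bigcup_MM\cl\orbit$. If $z\in\cl\orbit$ represents a legal position, then $z\ne x$, so $z=Mz'$ for some matrix $M$ and some $z'\in\cl\orbit$. Here $z'\in\Q^2\cap\Zh^2=\Z^2$, so by Lemma~\ref{lem:guard} it represents the result of a move. Thus $y\in\cl\orbit$ would give an infinite sequence of moves, contradicting Lemma~\ref{lem:moves}. Lemma~\ref{lem:periodic} now provides a separating periodic invariant.

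Suppose next that $n\notin\mathcal H$, and let $I$ be an $\N$-semi-linear invariant in normal form. We may take its period to be $m=s^km'$ with $k\ge1$. Let $y=y_0,y_1,\dots$ represent an infinite sequence of moves, with $y_j=M_jy_{j+1}$. It suffices to show that some $y_j$ lies in $I$.

Each $y_j$ is primitive, because its position has $A\equiv1\pmod{st}$ and $B=s^\alpha t^\beta$. Simulating the step from $(q,a,b)$ produces $a+b+1$ vectors with the same first entry $A>s^at^b$. They are distinct, as their second entries differ modulo $A$. Since $a+b$ is unbounded, the $y_j$ are not covered by finitely many lines. Hence some $y_j$ lies in a region $R_\sigma$. We will find a reachable point of $R_\sigma$ that is congruent to $y_j$ modulo $m$.

Choose $l>j$ such that $M_{l-1}$ comes from a Finish move, into mode $\tau$ say, and $M=M_j\cdots M_{l-1}$ has determinant divisible by $s^k$. Since $My_l=y_j$ is primitive, the entries of $M$ are coprime. The Smith normal form therefore gives a primitive $\kappa\in\Z^2$ with $M\kappa\equiv0\pmod{s^k}$. Modulo $s$, the matrix $M$ has rank one. Its kernel is thus that of $M_{l-1}$, which is spanned by $T_\tau U(0,1)=(1,3\tau-1)$. So the second entry of $\kappa$ is prime to $s$.

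Taking $m'$ prime to $s$, we can then choose $\lambda\in\Z$ with $v_0=y_l+\lambda m'\kappa\in C$. We have $Mv_0\equiv y_j\pmod m$. In particular no prime factor of $m$ divides $v_0$, so there is a primitive $v\equiv v_0\pmod m$.

As $M$ is nonsingular, there is an integer vector $u$, not parallel to $v$, with $\sigma_i\ell_i(Mu)>0$ for all $i$. For $h\ge1$ put
\[
v_h=v+hm\,|\det(u,v)|\,u .
\]
This is the image of $v$ under one of the unimodular maps $z\mapsto z\pm hm\det(u,z)u$, so it is primitive. It lies in $C$ because $s\mid m$. By Lemma~\ref{lem:generate}, $Mv_h\in\orbit\subseteq I$. Moreover $Mv_h\equiv y_j\pmod m$, and $Mv_h\in R_\sigma$ for large $h$. Since $I$ agrees with an $m$-periodic set on $R_\sigma$, we conclude that $y_j\in I$.\qed
\end{proof}

\begin{remark}
The dimension is optimal, since in dimension $1$ every unreachable $y$ has a separating periodic invariant. If $y=0$, reduce modulo a prime dividing neither $x$ nor any multiplier. If $y\ne0$, only finitely many reachable points are congruent to $y$ modulo a high power of each prime dividing a nonzero multiplier, and a larger modulus excludes these.
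\end{remark}

\section{Conclusions and Open Directions}

We have determined the decidability of synthesis for both semi-linear domains over reversible, unimodular and nonsingular systems with point targets. For nonsingular systems we have also found the exact dimension at which undecidability begins.

Several questions remain. Theorem~\ref{thm:unimodular} comes with no complexity bound. The system of Theorem~\ref{thm:dimtwo} has many matrices, and we do not know how few suffice. We also do not know the least dimension in Theorem~\ref{thm:unimodundec}. Finally, Proposition~\ref{prop:structure} relies on the target being a point. For a hyperplane target, even a single unimodular matrix raises the question of whether a linear recurrence sequence has a zero modulo every integer, which our methods do not decide.

\appendix
\section{Proof of Lemma~\ref{lem:perfect}}\label{app:perfect}

A connected perfect group has unipotent radical equal to its radical. Let $\rho\colon\tilde P=R\rtimes S\to P$ be the simply connected cover, with $R$ unipotent and $S$ semisimple and simply connected. Fix a matrix realisation of $\tilde P$ over $\Q$. We use three known facts.
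\begin{itemize}
\item The group $\rho(\tilde P(\Z))$ is commensurable with $P(\Z)$~\cite[Theorem~4.1]{PR}.
\item A finitely generated Zariski-dense subgroup of $\tilde P(\Z)$ maps onto $\tilde P(\F_p)$ for almost all $p$ (\cite[Theorem~5.4]{Nori}; see also \cite[Theorem~A]{SGV}).
\item For almost all $p$, these groups and maps have good reduction. Then $P_p=P(\F_p)$, and $S(\F_p)$ is a product of quasisimple groups of Lie type in characteristic $p$, each containing a nontrivial image of $\SL_2(\F_p)$.
\end{itemize}
For almost all $p$, the group $\tilde P(\F_p)$ is therefore generated by elements of order $p$. By Lang's theorem, its image has index at most $|\ker\rho|<p$ in $P_p$, and so contains every element of order $p$. Hence
\begin{equation}\label{eq:plus}
\rho(\tilde P(\F_p))=P_p^+\quad\text{for almost all }p.
\end{equation}

\noindent(a) Choose a finitely generated subgroup of $\Lambda$ whose Zariski closure has maximal dimension, and let $P_0$ be the identity component of this closure. Adding generators does not change $P_0$. So $\Lambda$, and hence $P$, normalises $P_0$, and the image of $\Lambda$ in $P/P_0$ is torsion. Torsion groups of rational matrices are finite and $P$ is connected, so $P_0=P$.

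The closure of $\Lambda$ in $P(\Z_p)$ is a $p$-adic Lie group, with Lie algebra $\mathfrak h$ say. Its open subgroups are Zariski dense, so the algebraic hull of $\mathfrak h$ is $\mathfrak p=\Lie(P)(\Q_p)$. By~\cite[7.9]{Borel}, $[\mathfrak h,\mathfrak h]=[\mathfrak p,\mathfrak p]=\mathfrak p$. Thus the closure is open.

By commensurability, $\rho^{-1}(\Lambda)\cap\tilde P(\Z)$ is Zariski dense in $\tilde P$. Apply Nori's theorem to a finitely generated dense subgroup of it, and use \eqref{eq:plus}.

\smallskip\noindent(b) The first claim follows from the bound on $[P_p:P_p^+]$ and the Lang--Weil estimate. For the second, take $P(\Z)\cap\rho(\tilde P(\Z))$.

\smallskip\noindent(c) The commutator subgroup of $\tilde P(\Z)$ is Zariski dense, so by Nori's theorem $\tilde P(\F_p)$ is perfect for almost all $p$. Consider its normal subgroup generated by the elements of order $p$ that are conjugate to their fourth powers. In $\SL_2(\F_p)$, the matrix $\diag(2,\frac12)$ conjugates an upper unitriangular matrix to its fourth power. So this normal subgroup contains a noncentral element of each factor of $S(\F_p)$, and hence all of $S(\F_p)$. The quotient is a perfect $p$-group and thus trivial. The first claim now follows from \eqref{eq:plus}.

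The nilpotent matrices in $\Lie(P)$ form a $\Q$-variety $\mathcal N$, the sum of $\Lie(R)$ and the nilpotent cone of $\Lie(S)$. It is geometrically irreducible, it spans $\Lie(P)$, and $\exp\mathcal N\subseteq P$. The bases of $\Lie(P)$ form a nonempty open subvariety of $\mathcal N^{\dim P}$. By Lang--Weil, it has an $\F_p$-point for almost all $p$. Exponentiating this basis of $L/pL$ gives the second claim.\qed

\section{Existence of the bound in Lemma~\ref{lem:bounded}}\label{app:bounded}

All constants here depend only on $d$. Over an algebraic closure of $\F_p$, let $V_n$ be the Zariski closure of the image of
\[
\phi_n\colon(t_1,\dots,t_n)\mapsto a_1^{t_1}\cdots a_n^{t_n}.
\]
Choose $a_1,a_2,\ldots\in A$ for as long as this increases the dimension of the irreducible variety $V_n$. The process stops with $n=\dim V_n\le d^2$. Then $V_na\subseteq V_n$ for all $a\in A$, so $\langle A\rangle\subseteq V_n(\F_p)$.

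The map $\phi_n$ is given by polynomials of bounded degree, so $V_n$ has bounded degree and $|\langle A\rangle|=O(p^n)$. It is also generically finite, so its fibres have bounded size outside a hypersurface of bounded degree in its domain. Hence $|\langle a_1\rangle\cdots\langle a_n\rangle|\ge\varepsilon|\langle A\rangle|$ for some constant $\varepsilon>0$ and all large $p$. Decreasing $\varepsilon$ covers the remaining primes.

Adding at most $\log_2(1/\varepsilon)$ elements of $A$, we obtain generators $a_1,\dots,a_{n'}$ of $\langle A\rangle$. Put $Z=\langle a_1\rangle\cdots\langle a_{n'}\rangle$ and $Y=ZZ^{-1}$. Then $Y$ is a symmetric generating set of density at least $\varepsilon$ that contains $1$. Along a geodesic in its Cayley graph, the translates of $Y$ at every third vertex are disjoint. Therefore $\langle A\rangle=Y^{\lceil3/\varepsilon\rceil}$, which is a product of boundedly many groups $\langle a_i\rangle$.\qed

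\end{document}
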